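\documentclass{ws-procs9x6}
\usepackage{amsmath}

\begin{document}

\title{A lower bound on charmonium absorption by pions
from the decay $\psi'\to J/\psi\,\pi\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\abstracts{%
We show that the $D$ wave of the decay $\psi'\to J/\psi\,\pi\pi$ measures a
dispersion integral of the interference between the reactions
$\pi\,J/\psi\to X$ and $\pi\,\psi'\to X$. Unitarity and Regge asymptotics then
give an inequality for their cross sections. It holds at the physical pion
mass and contains no model of these reactions. With the current fit to the
decay data, the geometric mean of the two total cross sections, averaged with
a known weight above the $D\bar D^*$ threshold, is at least $1.9$~mb, with an
estimated uncertainty of $25\%$. About half of the weight lies below
$\sqrt s=4.3$~GeV. If the absorption consists of binary reactions falling by
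the Regge law, the scale of this mean at threshold is at least $3.8$~mb.
}

The suppression of the $J/\psi$ in nuclear collisions can serve as a signal of
the quark--gluon plasma \cite{MS} only if its breakup by comoving pions is
under control. This cross section cannot be measured directly, and the
calculations disagree. Short-distance QCD makes it negligible near threshold
\cite{BP,KS}, quark interchange gives about $1$~mb \cite{BSWX}, and
meson-exchange Lagrangians give up to $30$~mb, depending on the form factors
\cite{Lagr}. Illarionov and Lykasov \cite{IL} imposed the Regge behavior on the
binary channels, included absorption corrections, and found a few mb near
threshold. Later work uses form factors from QCD sum rules \cite{ANV} or the
coupled channels of the $Z_c(3900)$ \cite{Zc}. All these results rest on a
model of the reaction amplitude. We know of no lower limit at the mb level that
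is free of such a model.

The decay $\psi'\to J/\psi\,\pi\pi$ has already been used in this context, to
estimate the closed-flavor reaction $\pi\,J/\psi\to\pi\,\psi'$. The result is
about $0.01$~mb \cite{closed}. Within the multipole expansion, Sibirtsev and
Voloshin \cite{SV} used the same decay and the Schwarz inequality to constrain
the diagonal chromopolarizabilities. For Coulombic quarkonia such diagonal
coefficients obey sum rules over the dissociation cross section \cite{BP,KS}.
Bounds on inelastic amplitudes by elastic ones are also familiar from
positivity arguments in effective field theory \cite{pos}.

We combine these ideas for the physical transition, with unequal masses and
spin, and without the multipole expansion. The outcome is a bound on cross
sections that include open charm production. It lies two orders of magnitude
above the closed-flavor estimate.

Let the indices $1$ and $2$ refer to the $J/\psi$ and the $\psi'$, with masses
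$M_1$ and $M_2$, and let $m$ be the pion mass. We treat the $\psi'$ as stable
and assume isospin symmetry. Consider the reaction
$\pi^+(q_2)\,\psi'(P_2)\to\pi^+(q_1)\,J/\psi(P_1)$ with the covariant amplitude
$T_{\mu\nu}$, and define $t=(q_1-q_2)^2$ and
\begin{equation}
 x=\frac{s-u}{2}=s-\frac{M_1^2+M_2^2+2m^2-t}{2}\ .
\end{equation}
We take the spin average
\begin{gather}
 \mathcal M(x,t)=\frac13\sum_{a=1}^3
 (\Lambda\epsilon_a)^\mu\,T_{\mu\nu}\,\epsilon_a^\nu\ ,\label{avg}\\
 \Lambda^\mu{}_\nu=\delta^\mu_\nu
 -\frac{(v_1+v_2)^\mu(v_1+v_2)_\nu}{1+v_1\cdot v_2}+2v_1^\mu v_{2\nu}\ ,
 \nonumber
\end{gather}
where $v_i=P_i/M_i$, the $\epsilon_a$ are real orthonormal polarization vectors
of the $\psi'$, and $\Lambda$ is the boost that takes $v_2$ to $v_1$.

One has $\sum_a\epsilon_a^\mu\epsilon_a^\nu=-g^{\mu\nu}+v_2^\mu v_2^\nu$, and
$v_1\cdot v_2$ depends on $t$ only. Hence $\mathcal M$ is a combination of the
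invariant amplitudes with coefficients polynomial in $x$, and it has no
kinematic singularities in $x$. The projector in Eq.~(\ref{avg}) does not
contain the pion momenta, so crossing and $C$ invariance make $\mathcal M$ even
in $x$.

We assume the usual fixed-$t$ analyticity. All Regge trajectories lie below $2$
at $t\le0$, so two subtractions suffice, and the term linear in $x$ is absent.
We split the dispersion integral at $\sqrt{s_0}=3.87$~GeV, just below the
$D\bar D^*$ threshold:
\begin{equation}
 \mathcal M(x,t)=\mathcal M_{\rm low}(x,t)
 +\frac{2x^2}{\pi}\int_{x_0}^\infty\frac{A(s',t)\,dx'}{x'(x'^2-x^2)}\ .
\end{equation}
Here $A$ is the $s$-channel absorptive part and $x_0=x(s_0)$. The term
$\mathcal M_{\rm low}$ contains the subtraction constant and the intermediate
states below $s_0$. Let $c(t)$ and $c_{\rm low}(t)$ be the coefficients of $x^2$
in $\mathcal M$ and $\mathcal M_{\rm low}$. The subtraction constant drops out of
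them, which gives the sum rule
\begin{equation}
 c(t)-c_{\rm low}(t)=\frac2\pi\int_{s_0}^\infty\frac{ds}{x^3}\,A(s,t)\ .
 \label{sum}
\end{equation}

For unequal masses the line $t=0$ is unphysical, so $t$ has to be chosen with
some care. Write the pion energies and momenta in the c.m.s.\ as
$E_i=m\cosh\eta_i$ and $k_i=m\sinh\eta_i$. The physical region is
$t_-\le t\le t_+$, where
\begin{equation}
 t_\pm(s)=2m^2\left[1-\cosh(\eta_1\mp\eta_2)\right]\ .
\end{equation}
The derivative $d\eta_i/d\sqrt s=(1-E_i/\sqrt s)/k_i$ is positive. It is smaller
for $i=1$, because $E_1>E_2$. Thus $\eta_1+\eta_2$ grows with $s$, the positive
difference $\eta_1-\eta_2$ decreases, and the interval $[t_-,t_+]$ only widens.
It follows that
\begin{equation}
 t_0=t_+(s_0)=-0.055~\text{GeV}^2
\end{equation}
corresponds to a real scattering angle for every $s\ge s_0$.

At $t=t_0$ we can therefore use unitarity without any continuation:
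\begin{equation}
 A=\frac16\sum_X\sum_a\int d\Phi_X\,
 T^*_{1a\to X}\,T_{2a\to X}\ .
\end{equation}
Here $T_{ia\to X}$ is the amplitude for a pion and the charmonium $i$ to produce
the channel $X$. The polarization is $\Lambda\epsilon_a$ for $i=1$ and
$\epsilon_a$ for $i=2$. For real momenta both sets are orthonormal bases, so
\begin{equation}
 \frac16\sum_a\int d\Phi_X\,|T_{ia\to X}|^2=\lambda_i^{1/2}\sigma_i^X\ ,
 \qquad \lambda_i^{1/2}=2\sqrt s\,k_i\ ,
\end{equation}
where $\sigma_i^X$ is the unpolarized cross section. The Schwarz inequality,
applied within each channel and then to the sum over channels, gives
\begin{equation}
 |A|\le(\lambda_1\lambda_2)^{1/4}g(s)\ ,\qquad
 g\equiv\sum_X\sqrt{\sigma_1^X\sigma_2^X}\le\sqrt{\sigma_1\sigma_2}\ ,
 \label{CS}
\end{equation}
with $\sigma_i$ the total cross sections. Inserting this into Eq.~(\ref{sum}) we
obtain
\begin{equation}
 |c(t_0)-c_{\rm low}(t_0)|\le\frac2\pi\int_{s_0}^\infty ds\,
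 \frac{(\lambda_1\lambda_2)^{1/4}}{x^3}\,g(s)\ .
 \label{main}
\end{equation}
This inequality is exact under the assumptions stated above. It becomes an
equality when the two sets of amplitudes are proportional in each channel, with
a phase independent of $X$ and $s$. Initial- and final-state rescatterings are
included to all orders.

A slightly weaker form has elementary integrals. Put
\begin{equation}
 d=\frac{M_2^2-M_1^2}{2}\ ,\qquad
 y=s-\frac{M_1^2+M_2^2}{2}-m^2\ ,\qquad z=\frac dy\ .
\end{equation}
Then $\lambda_{1,2}=(y\pm d)^2-4m^2M_{1,2}^2\le(y\pm d)^2$. Also
$x=y+t_0/2\ge y\,x_0/y_0$ for $y\ge y_0=y(s_0)$. Equation~(\ref{main}) therefore
implies
\begin{equation}
 \int_0^{z_0}dz\,\sqrt{1-z^2}\;g\ \ge\ \sigma_*\equiv
 \frac{\pi d}{2}\Bigl(\frac{x_0}{y_0}\Bigr)^3|c(t_0)-c_{\rm low}(t_0)|\ .
 \label{simple}
\end{equation}
Numerically $d=1.998$, $x_0=3.341$ and $y_0=3.368$, all in GeV$^2$. Hence
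$z_0=0.593$, and the factor in front of the modulus is $3.06$~GeV$^2$.

A bound on the $J/\psi$ cross section alone follows if the $\psi'$ amplitudes
exceed the $J/\psi$ ones, in the mean square, by at most a factor $r$. This
means $k_2\sigma_2\le r^2k_1\sigma_1$. Equation~(\ref{CS}) then gives
$|A|\le r(y+d)\sigma_1$, and so in Eq.~(\ref{simple}) one may substitute
\begin{equation}
 \sqrt{1-z^2}\;g\ \longrightarrow\ r\,(1+z)\,\sigma_1\ .
 \label{lin}
\end{equation}

The coefficient $c$ is measured in the decay, which is described by the same
function $\mathcal M$ at $t=m_{\pi\pi}^2$. There
$x=\frac12\beta\lambda_t^{1/2}\cos\theta$, where $\theta$ is the pion helicity
angle, $\beta^2=1-4m^2/t$ and $\lambda_t=[(M_2-M_1)^2-t][(M_2+M_1)^2-t]$. Thus
\begin{equation}
 \mathcal M=S(t)+D(t)P_2(\cos\theta)+\dots\ ,\qquad
 D(t)=\tfrac16\,c(t)\,\beta^2\lambda_t\ ,
 \label{Dw}
\end{equation}
up to higher powers of $x$. Their relative order is $x^2/x_0^2\le0.1$ on the
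whole Dalitz plot.

A small spin-dependent amplitude is also present in the decay \cite{CDGHK}. Its
trace is already part of $\mathcal M$. Its traceless part does not interfere with
$\mathcal M$ in the unpolarized rate and enters only at second order. The
anisotropy in $\theta$ therefore measures the spin average that appears in the
sum rule.

We use the dispersive fit of Yan, Cao, Du and Guo \cite{Yan} to the mass and
angular distributions, which includes the $3.7\times10^7$ events of BESIII
\cite{BESIII}. Written for the $\pi^+\pi^-$ state, its $D$ wave is
\begin{equation}
 |D(t)|=\frac{8\pi^2}{9}\sqrt{M_1M_2}\;|\alpha_{12}|\,\kappa\,
 \frac{\beta^2\lambda_t}{4M_2^2}\,|\Omega_2(t)|\ ,
\end{equation}
where $|\alpha_{12}|=1.107$~GeV$^{-3}$, $\kappa=0.251$, and $\Omega_2$ is the
$D$-wave Omn\`es function. We need the product $|\alpha_{12}|\kappa$ only as a
fitted amplitude, and not its multipole interpretation.

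Comparison with Eq.~(\ref{Dw}) gives $|c(t)|=0.91\,|\Omega_2(t)|$~GeV$^{-4}$. At
small $t$ we take $\Omega_2\simeq(1-t/m_{f_2}^2)^{-1}$, which is $0.967$ at
$t_0$. Neglecting $c_{\rm low}$, we find
\begin{equation}
 |c(t_0)|=0.88~\text{GeV}^{-4}\ ,\qquad \sigma_*=1.05~\text{mb}\ .
 \label{num}
\end{equation}

Unlike Eq.~(\ref{main}), this number involves approximations. Apart from the
higher powers of $x$, there are three.

(i) The fit is continued from $t\approx0.2$~GeV$^2$ to $t_0$. This lowers $|c|$
by $16\%$, and we count the whole shift as an uncertainty.

(ii) The result depends on the fit. We use
$|\alpha_{12}|\kappa=0.28$~GeV$^{-3}$. The preceding fit by the same method gave
$0.31$~GeV$^{-3}$ \cite{Wu}, and we count this difference. An analysis of 2019,
made without the BESIII data, gave $0.20$~GeV$^{-3}$ \cite{Chen}.

(iii) The term $c_{\rm low}$ is dropped, as it is in the fit. Below $s_0$ the
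$\pi J/\psi$ state gives $A\sim\delta\,\mathcal M$, where $\delta$ is its phase
shift. Scattering lengths of order $0.01$~fm (see Ref.~\cite{Yan}) suggest
$\delta\sim0.04$. With $|\mathcal M|\sim10$, its contribution
$\delta|\mathcal M|/x_0^2$ is a few per cent of $c$. The other hidden-charm
states are also suppressed by the Zweig rule. The $D\bar D$ channel opens only
at $3.73$~GeV and is restricted by $G$ parity to odd waves.

Altogether we assign $25\%$ to $\sigma_*$. This is an estimate and not a proved
error bound. The formulas above show how the results scale with any other value
of $\sigma_*$.

\begin{table}[t]
\caption{\label{tab}Lower bounds that follow from Eq.~(\ref{simple}), in mb.
The last column also assumes $k_2\sigma_2\le r^2k_1\sigma_1$. The errors reflect
the uncertainty of $\sigma_*$ only.}
\begin{center}\footnotesize
\begin{tabular}{llcc}
\hline
Further assumption & Quantity & for $g$ & for $\sigma_1$\\
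\hline
none & mean above $3.87$ GeV & $1.9\pm0.5$ & $(1.4\pm0.3)/r$\\
$g\le3.8$ mb above $5$ GeV & mean over $3.87$--$5$ GeV
 & $1.2\pm0.6$ & $(0.8\pm0.4)/r$\\
Regge envelope, Eq.~(\ref{env}) & scale $G$ & $3.8\pm1.0$ & $(2.5\pm0.6)/r$\\
\hline
\end{tabular}
\end{center}
\end{table}

The consequences are collected in Table~\ref{tab}. The weight in
Eq.~(\ref{simple}) has the integral $\frac12(\arcsin z+z\sqrt{1-z^2})$, which
equals $0.556$ at $z_0$. Of this total, $49\%$ lies below $\sqrt s=4.3$~GeV and
$73\%$ below $5$~GeV. For averages with this weight we obtain our main result,
\begin{equation}
 \sqrt{\langle\sigma_1\rangle\langle\sigma_2\rangle}\ \ge\
 \langle\sqrt{\sigma_1\sigma_2}\rangle\ \ge\ \langle g\rangle\ \ge\
 \frac{\sigma_*}{0.556}=1.9~\text{mb}\ .
\end{equation}
The weight $1+z$ of Eq.~(\ref{lin}) has the integral $0.769$. The corresponding
mean of $\sigma_1$ is at least $1.4~\text{mb}/r$.

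The factor $r$ is not fixed by our argument. Quark interchange \cite{BSWX} gives
$r\approx1.5$ at the peak of $\sigma_2$. The nuclear absorption cross sections
of the $J/\psi$ and the $\psi'$, $4.2$ and $7.7$~mb \cite{NA50}, suggest
$r\approx1.4$ at high energy. For $r\le2$ the mean $\pi\,J/\psi$ cross section
is at least $0.7$~mb.

To isolate the region near threshold one needs a limit on the high-energy tail.
The energy $\sqrt s=5$~GeV corresponds to $z=0.149$. As a guide we take $2/3$ of
the geometric mean of the two nucleon values, that is, $g\le3.8$~mb above this
energy. The tail then supplies at most $0.57$~mb of $\sigma_*$. Dividing the
remaining $0.48$~mb by the remaining weights, $0.408$ and $0.609\,r$, gives the
second row of the table.

In Ref.~\cite{IL} the total cross section is the sum of binary ones. At large
$s$ these fall as $s^{2\alpha_{D^*}(0)-2}$, with $\alpha_{D^*}(0)=-0.86$. Suppose
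that $g$, or $\sigma_1$, lies below such a curve at all energies,
\begin{equation}
 g\le G\,(s_0/s)^{3.72}\ .
 \label{env}
\end{equation}
The function $(s_0/s)^{3.72}\,y/y_0$ has its maximum, $1.02$, at $s=3.72\,y$.
Hence $(s_0/s)^{3.72}\le1.02\,z/z_0$. The two integrals are then at most
$0.274\,G$ and $0.422\,rG$, which gives the third row. In this picture the decay
data require the scale of a few mb, whatever the Regge couplings and absorption
corrections are.

The bound is close to what microscopic calculations give. Table~I of
Ref.~\cite{BSWX} parametrizes six binary channels as
$\sigma_i^X=\hat\sigma_i(\varepsilon/\varepsilon_i)^{p_i}
e^{p_i(1-\varepsilon/\varepsilon_i)}$, where $\varepsilon$ is the energy above
the channel threshold. With $p=(p_1+p_2)/2$ and
$b=(p_1/\varepsilon_1+p_2/\varepsilon_2)/2$,
\begin{equation}
 \int_0^\infty d\varepsilon\,\sqrt{\sigma_1^X\sigma_2^X}
 =\frac{\sqrt{\hat\sigma_1\hat\sigma_2}\;e^p\,\Gamma(p+1)}
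 {\varepsilon_1^{p_1/2}\,\varepsilon_2^{p_2/2}\,b^{\,p+1}}\ .
\end{equation}
This equals $0.536$~mb\,GeV for $D\bar D^*$, $0.100$~mb\,GeV for $D^*\bar D^*$,
and $0.263$~mb\,GeV for the other four channels together.

The weight per unit $\sqrt s$ is $2\sqrt s\,z^2\sqrt{1-z^2}/d$ and decreases
with energy. At the respective thresholds, $3.87$, $4.02$ and $4.29$~GeV, it is
$1.10$, $0.70$ and $0.36$~GeV$^{-1}$. These six channels thus contribute at most
$0.76$~mb to the left-hand side of Eq.~(\ref{simple}), against the required
$1.05\pm0.26$~mb.

The bound also tests the short-distance form
$\sigma_1=\sigma_\infty(1-\omega_0/\omega)^n$, where $\omega=(y+d)/2M_1$ is the
pion energy in the $J/\psi$ rest frame. We apply to pions the parameters of
Ref.~\cite{KS}: $\sigma_\infty=2.5$~mb, $n=6.5$ and $\omega_0=m+0.64$~GeV.

Put $\xi=z/(1+z)$ and $a=2M_1\omega_0/d=2.42$. Then $\omega_0/\omega=a\xi$ and
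$dz=d\xi/(1-\xi)^2$. Bernoulli's inequality $(1-\xi)^a\ge1-a\xi$ turns
Eq.~(\ref{simple}) into
\begin{equation}
 \int_0^{\xi(z_0)}d\xi\,(1-a\xi)^{n/2-2/a}\sqrt{\sigma_2}\ \ge\
 \frac{\sigma_*}{\sqrt{\sigma_\infty}}\ .
\end{equation}
This weight has its median near $\sqrt s=6$~GeV, and its integral is at most
$[a(n/2+1)-2]^{-1}=0.121$. The corresponding mean of $\sigma_2$ would have to
exceed $30$~mb, or $17$~mb at the lower end of our uncertainty. The
short-distance $J/\psi$ cross section combined with a $\psi'$ cross section of
about $10$~mb is therefore incompatible with the decay data.

These results are lower limits and do not determine the individual binary cross
sections. They say nothing about $\rho\,J/\psi$ or $\pi p\to\bar D\Lambda_c$.
The same proof applies to the coefficient of $x^4$ in $\mathcal M$, with
$x^{-5}$ in place of $x^{-3}$ in Eq.~(\ref{main}). More than $90\%$ of that
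weight lies below $4.5$~GeV. A measurement of the $\cos^4\theta$ term in the
decay amplitude would thus bound the threshold region almost independently of
the high-energy tail.

\section*{Acknowledgments}
The numerical results rest on the BESIII measurement \cite{BESIII} and on the
published fit of Ref.~\cite{Yan}. No new fit was made.

\begin{thebibliography}{99}
\bibitem{MS} T.~Matsui and H.~Satz, Phys. Lett. {\bf B178}, 416 (1986).
\bibitem{BP} M.~E.~Peskin, Nucl. Phys. {\bf B156}, 365 (1979);
 G.~Bhanot and M.~E.~Peskin, Nucl. Phys. {\bf B156}, 391 (1979).
\bibitem{KS} D.~Kharzeev and H.~Satz, Phys. Lett. {\bf B334}, 155 (1994);
 D.~Kharzeev, nucl-th/9601029.
\bibitem{BSWX} T.~Barnes, E.~S.~Swanson, C.-Y.~Wong and X.-M.~Xu,
 nucl-th/0302052.
\bibitem{Lagr} K.~Haglin, Phys. Rev. {\bf C61}, 031902 (2000);
 Z.~Lin and C.~M.~Ko, Phys. Rev. {\bf C62}, 034903 (2000);
 Y.~Oh, T.~Song and S.~H.~Lee, Phys. Rev. {\bf C63}, 034901 (2001).
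\bibitem{IL} A.~Yu.~Illarionov and G.~I.~Lykasov, hep-ph/0305117.
\bibitem{ANV} L.~M.~Abreu {\it et al.}, arXiv:2409.12755.
\bibitem{Zc} Y.~Abe, Y.~Yamaguchi and A.~Hosaka, arXiv:2604.23078;
 Y.-H.~Chen, M.-L.~Du and F.-K.~Guo, arXiv:2604.25607.
\bibitem{closed} H.~Fujii and D.~Kharzeev, hep-ph/9903495;
 T.~Barnes and N.~I.~Kochelev, nucl-th/0306026.
\bibitem{SV} A.~Sibirtsev and M.~B.~Voloshin, hep-ph/0502068.
\bibitem{pos} A.~Adams {\it et al.}, JHEP {\bf 10}, 014 (2006);
 X.~Li, H.~Xu, C.~Yang, C.~Zhang and S.-Y.~Zhou,
 Phys. Rev. Lett. {\bf 127}, 121601 (2021).
\bibitem{CDGHK} Y.-H.~Chen, X.-K.~Dong, F.-K.~Guo, C.~Hanhart and B.~Kubis,
 Phys. Rev. {\bf D113}, 054018 (2026).
\bibitem{Yan} J.~Yan, X.-H.~Cao, M.-L.~Du and F.-K.~Guo, arXiv:2601.18103.
\bibitem{BESIII} M.~Ablikim {\it et al.} (BESIII),
 Phys. Rev. Lett. {\bf 136}, 141902 (2026).
\bibitem{Wu} B.~Wu, X.-K.~Dong, M.-L.~Du, F.-K.~Guo and B.-S.~Zou,
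 arXiv:2410.19526, as quoted in Ref.~\cite{Yan}.
\bibitem{Chen} Y.-H.~Chen, Adv. High Energy Phys. {\bf 2019}, 7650678 (2019).
\bibitem{NA50} NA50 Collaboration, nucl-ex/0612012 and nucl-ex/0612013.
\end{thebibliography}

\end{document}
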